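\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\Ker}{Ker}

\title{A direct proof of the flatness criterion\\ for generic bi-Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov showed that a generic pair of compatible Poisson structures in odd dimension has constant coefficients in some local chart exactly when the two structures share a local invariant density. The known proofs deduce this from the Gelfand--Zakharevich--Turiel theorem on Veronese webs. We give a short self-contained proof in the smooth category. The density yields action-angle coordinates, and one Jacobi identity shows that the brackets between the angles can be removed by solving linear Cauchy problems with constant coefficients.
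\end{abstract}

\section{Introduction}

A \textit{bi-Hamiltonian structure} on a manifold consists of Poisson tensors $\calP$, $\calQ$ all of whose linear combinations are Poisson. Such pairs have been a standard source of integrable systems since the work of F.\,Magri \cite{Magri} and of I.\,Gelfand and I.\,Dorfman \cite{GD}. Each of the two tensors has Darboux coordinates near its regular points, but as a rule no chart makes both of them constant. When such a chart exists, the pair is said to be \textit{flat}.

In odd dimension, a generic pair is determined locally by a family of foliations, its \textit{Veronese web}. This was proved by I.\,Gelfand and I.\,Zakharevich \cite{GZ,GZ2} for analytic structures and by F.-J.\,Turiel \cite{T99} for smooth ones. It implies that a generic pair in dimension $2n+1$ is flat if $\calP+\lambda\calQ$ has a non-singular Casimir function which is a polynomial of degree $n$ in $\lambda$; see \cite{GZ3}. A.\,Izosimov \cite{Iz} constructed such a Casimir function from a density invariant under both tensors, and concluded that flatness is equivalent to the local existence of this density. The closely related criterion of Turiel \cite{T15} is proved, in dimensions five and higher, by showing that the web is flat. In both papers, the flat coordinates themselves come from the theorem on webs. Its proof in the smooth case, written out in \cite{T10}, goes through the classification of pairs of bivectors, the theory of webs, and symmetric hyperbolic systems with variable coefficients.

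In this note, we construct the flat coordinates directly from the density. We use no webs, no normal form for pairs of bivectors, and no outside results on partial differential equations. Our main observation is that, in suitable action-angle coordinates, the brackets between the angles can be arranged into vector functions $h_1,\dots,h_n$ for which the Jacobi identity reads
$$
\nabla_i h_k=\nabla_k h_i ,
$$
while a shift of the angles by $f$ replaces $h_i$ with $h_i-\nabla_i f$. Here the $\nabla_i$ are explicit first order operators whose coefficients are constant symmetric matrices. One can then remove the $h_i$ one at a time, as in the usual proof of the Poincar\'e lemma.

Several ingredients come from earlier work. The closed form of Lemma \ref{closed} is Izosimov's \cite{Iz}. The passage from a polynomial Casimir function to commuting flows is the Lenard--Magri argument; see \cite{Magri,GZ3}. The plan of separating the actions and then correcting the angles goes back to \cite{GZ,GZ2,T99}. The closest work is Turiel's \cite{T99,T10}: he uses coordinates attached to distinct real members of the pencil, and he extends solutions from submanifolds by means of symmetric hyperbolic systems \cite[Lemma 4.1]{T10}. We use both ideas. Our contribution is Lemma \ref{key}, which we have not found in the literature, and the short argument it makes possible. All the borrowed statements that we need are proved below.

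\section{Generic structures and bi-invariant densities}

In this section, we fix the terminology and state the theorem. All objects are of class $C^\infty$, and $\dim M=2n+1$. The Hamiltonian vector field of a function $F$ with respect to a Poisson tensor $\Pi$ is $\Pi\,\dd F=\{F,\cdot\,\}$. We write $\calP_\lambda:=\calP+\lambda\calQ$ and denote the bracket of $\calP_\lambda$ by $\{\,,\}_\lambda$.

\begin{definition}
The pair $(\calP,\calQ)$ is \textit{generic} at $z_0\in M$ if $a\calP(z_0)+b\calQ(z_0)$ has rank $2n$ for every non-zero $(a,b)\in\C^2$.
\end{definition}

\begin{definition}
A \textit{density} is a nowhere vanishing form of top degree. It is \textit{invariant} for a Poisson tensor if the Hamiltonian flows of that tensor preserve it \cite{W}, and \textit{bi-invariant} if it is invariant for both $\calP$ and $\calQ$, and hence for every $\calP_\lambda$.
\end{definition}

\begin{theorem}[Izosimov \cite{Iz}]\label{main}
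Suppose that a bi-Hamiltonian structure $(\calP,\calQ)$ on $M^{2n+1}$ is generic at $z_0$. Then $\calP$ and $\calQ$ both have constant coefficients in some chart around $z_0$ if and only if there is a bi-invariant density near $z_0$.
\end{theorem}

The proof is completed in Section \ref{proof}. The case $n=0$ is trivial, so we take $n\ge1$. The indices $i,j,k,l$ run from $1$ to $n$, and we shrink the neighborhood of $z_0$ whenever necessary.

\section{Action-angle coordinates via bi-invariant densities}

In this section, we make all brackets constant except those between $n$ of the coordinates. Given a density $\omega$ and a bivector $\Pi$, define a $1$-form by
$$
\alpha_\Pi(v):=\omega(v\wedge\Lambda^n\Pi).
$$
If $\Pi$, real or complex, has rank $2n$, then $\Lambda^n\Pi$ spans the top exterior power of the image of $\Pi$. So $\alpha_\Pi$ is non-zero and annihilates that image, which means that it spans $\Ker\Pi$. If the rank is smaller, then $\alpha_\Pi=0$. In either case $\Pi\alpha_\Pi=0$.

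\begin{lemma}\label{closed}
If $\Pi$ is a Poisson tensor of rank $2n$ and $\omega$ is invariant for $\Pi$, then $\dd\alpha_\Pi=0$.
\end{lemma}

\begin{proof}
A Hamiltonian field $X$ preserves $\Pi$ and $\omega$, and hence $\alpha_\Pi$. Since $\alpha_\Pi(X)=0$, Cartan's formula gives $\iota_X\dd\alpha_\Pi=0$. Hamiltonian fields span a hyperplane at each point, and a $2$-form whose kernel contains a hyperplane is zero.
\end{proof}

\begin{definition}
A chart $(x_1,\dots,x_n,y_0,\dots,y_n)$ with $y(z_0)=0$ is \textit{adapted} if, for all $\lambda$, the brackets $\{x_i,x_j\}_\lambda$ depend on $y$ only, and every function $\varphi(y)$ satisfies
\begin{equation}\label{adapted}
\calP_\lambda\,\dd\varphi=\sum\nolimits_j\bigl((\lambda-j)\,\partial_j\varphi+\partial_0\varphi\bigr)\frac{\partial}{\partial x_j}.
\end{equation}
Here $\partial_0,\dots,\partial_n$ are the derivatives in the \textit{actions} $y_0,\dots,y_n$. We call the $x_i$ \textit{angles}.
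\end{definition}

Formula \eqref{adapted} says that the actions commute, that $\{y_i,x_j\}_\lambda=(\lambda-i)\delta_{ij}$, and that $\{y_0,x_j\}_\lambda=1$.

\begin{proposition}\label{chart}
If $(\calP,\calQ)$ is generic at $z_0$ and has a bi-invariant density, then there is an adapted chart around $z_0$.
\end{proposition}

\begin{proof}
The form $\alpha_\lambda:=\alpha_{\calP_\lambda}$ is a polynomial in $\lambda$ of degree $n$ with leading coefficient $\alpha_\calQ$. Put $p(\lambda):=(\lambda-1)\cdots(\lambda-n)$ and expand $\alpha_\lambda/p(\lambda)$ in partial fractions. The coefficients are $\alpha_i/p'(i)$ and $\alpha_\calQ$. They are closed by Lemma \ref{closed}, because $\calP_1,\dots,\calP_n,\calQ$ have rank $2n$ near $z_0$. Thus
$$
\frac{\alpha_\lambda}{p(\lambda)}=\sum\nolimits_i\frac{\dd y_i}{\lambda-i}-\dd y_0
$$
for some functions $y_0,\dots,y_n$ which vanish at $z_0$, have non-zero differentials, and satisfy $\calP_i\,\dd y_i=0$ and $\calQ\,\dd y_0=0$. Set $X_i:=\calQ\,\dd y_i$. From $\calP_\lambda=\calP_i+(\lambda-i)\calQ$ and $\calP_\lambda\alpha_\lambda=0$ we get
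\begin{equation}\label{fields}
\calP_\lambda\,\dd y_i=(\lambda-i)X_i,\qquad \calP_\lambda\,\dd y_0=X_1+\dots+X_n .
\end{equation}

We claim that the $X_i$ are independent at $z_0$. Suppose that $\sum c_iX_i=0$ at this point, and consider there the covector
$$
\gamma_\lambda:=p(\lambda)\sum\nolimits_i\frac{c_i\,\dd y_i}{\lambda-i},
$$
a polynomial of degree less than $n$. By \eqref{fields}, it lies in $\Ker\calP_\lambda$. By genericity, $\alpha_\lambda$ spans this kernel for every $\lambda\in\C$, so $\gamma_\lambda=\psi(\lambda)\alpha_\lambda$ with $\psi$ entire. Comparing degrees, we see that $\psi\to0$ at infinity. Hence $\psi=0$, and setting $\lambda=i$ gives $c_i=0$, as claimed. Since $\calQ\,\dd y_i=X_i$, $\calQ\,\dd y_0=0$ and $\dd y_0\neq0$, the differentials $\dd y_0,\dots,\dd y_n$ are independent as well.

Next, \eqref{fields} gives $(\lambda-i)X_iy_j=\{y_i,y_j\}_\lambda=-(\lambda-j)X_jy_i$. Setting $\lambda=j$, we find that $X_iy_j=0$ for $i\ne j$. Also $X_iy_i=\{y_i,y_i\}_\calQ=0$ and $X_iy_0=\{y_i,y_0\}_\calQ=0$. In particular, the $X_i$ are Hamiltonian fields of $\calQ$-commuting functions, so they commute. Straightening them simultaneously, we obtain functions $x_j$ with $X_ix_j=\delta_{ij}$. Then $(x,y)$ is a chart in which $X_i=\partial/\partial x_i$, and \eqref{fields} becomes \eqref{adapted}. Finally, by \eqref{fields}, the field $\partial/\partial x_i$ is Hamiltonian for $\calP_\lambda$ whenever $\lambda\ne i$. So it preserves $\calP$ and $\calQ$, whose components are therefore independent of $x$.
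\end{proof}

\section{Brackets between the angles}

In this section, we rewrite the Jacobi identity in an adapted chart. For $i\ne j$, put $h_{ij}:=\{x_i,x_j\}_j/(j-i)$, the bracket being taken at $\lambda=j$. Then
\begin{equation}\label{xx}
\{x_i,x_j\}_\lambda=(\lambda-i)h_{ij}-(\lambda-j)h_{ji},
\end{equation}
since both sides are affine in $\lambda$ and agree at $\lambda=i$ and $\lambda=j$. Put also $h_{jj}:=-\sum_{i\ne j}h_{ij}$, and regard $h_i:=(h_{i1},\dots,h_{in})$ as an $\R^n$-valued function of $y$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. On $\R^n$-valued functions of $y$, define the operators
$$
\nabla_i:=\partial_i+A_i\,\partial_0-B_i\,(\partial_1+\dots+\partial_n),
$$
where $A_i$ and $B_i$ are the constant symmetric matrices
$$
A_i:=\sum_{l\ne i}\frac{(e_l-e_i)(e_l-e_i)^{T}}{l-i},\qquad B_i:=e_ie_i^{T}.
$$
We need two properties. First, reading off the $j$th component gives
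\begin{equation}\label{comp}
(\nabla_if)_j=\partial_if_j+\partial_0\,\frac{f_j-f_i}{j-i}\qquad\text{for } j\ne i.
\end{equation}
Second, $\sum A_i=0$ because the summand is antisymmetric in $i$ and $l$, and $\sum B_i$ is the identity matrix. Together with the definition of $h_{jj}$, this gives
\begin{equation}\label{sum}
\sum\nolimits_i\nabla_i=0,\qquad\sum\nolimits_i h_i=0.
\end{equation}

\begin{lemma}\label{key}
In any adapted chart, the following statements hold.
\begin{enumerate}
\item For every $\R^n$-valued function $f(y)$, the chart $(x+f(y),y)$ is adapted, and passing to it replaces $h_i$ with $h_i-\nabla_if$.
\item $\nabla_ih_k=\nabla_kh_i$ for all $i,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The new chart is adapted because functions of $y$ commute. For $j\ne i$, formulas \eqref{adapted} and \eqref{comp} give
$$
\{x_i+f_i,\,x_j+f_j\}_j=(j-i)h_{ij}+\partial_0f_i-\bigl((j-i)\partial_i+\partial_0\bigr)f_j=(j-i)\bigl(h_{ij}-(\nabla_if)_j\bigr).
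$$
This is the statement for the components with $j\neq i$. The components with $j=i$ follow by \eqref{sum}.

2. Let $R_{ik}:=\nabla_ih_k-\nabla_kh_i$. Take distinct $i,j,k$ and use the bracket with $\lambda=j$. By \eqref{adapted} and \eqref{xx},
\begin{align*}
\{\{x_k,x_j\},x_i\}&=(j-k)\bigl((j-i)\partial_i+\partial_0\bigr)h_{kj},\\
\{\{x_j,x_i\},x_k\}&=-(j-i)\bigl((j-k)\partial_k+\partial_0\bigr)h_{ij},\\
\{\{x_i,x_k\},x_j\}&=\partial_0\bigl((j-i)h_{ik}-(j-k)h_{ki}\bigr).
\end{align*}
These add up to zero by the Jacobi identity. Dividing the sum by $(j-i)(j-k)$, we get
$$
\Bigl(\partial_ih_{kj}+\partial_0\frac{h_{kj}-h_{ki}}{j-i}\Bigr)-\Bigl(\partial_kh_{ij}+\partial_0\frac{h_{ij}-h_{ik}}{j-k}\Bigr)=0,
$$
which by \eqref{comp} is $(R_{ik})_j=0$. As $R_{kk}=0$, we conclude that $(R_{ik})_j=0$ whenever $j\notin\{i,k\}$. Furthermore, $\sum_lR_{lk}=0$ by \eqref{sum}. So for $i\ne k$ we have $(R_{ik})_i=-\sum_{l\ne i}(R_{lk})_i=0$, and likewise $(R_{ik})_k=-(R_{ki})_k=0$.
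\end{proof}

\begin{remark}
Up to scalar matrices, the $A_i$ are the Gaudin Hamiltonians \cite{Gaudin} in the permutation representation. The proof does not use this fact.
\end{remark}

\section{A Cauchy problem with constant coefficients}

In this section, we prove the one analytic fact that we need. It is the constant coefficient case of a classical theorem of K.\,Friedrichs \cite{F}, and the argument is the standard one.

\begin{lemma}\label{cauchy}
Let $A,B$ be real symmetric $n\times n$ matrices. Consider germs at the origin of smooth $\R^n$-valued functions of $(r,s,t,w)\in\R^3\times\R^d$. For every germ $g$, there is exactly one germ $u$ such that
$$
\partial_ru+A\,\partial_su+B\,\partial_tu=g,\qquad u|_{r=0}=0.
$$
\end{lemma}

\begin{proof}
Represent $g$ by a compactly supported function, let $\hat g$ be its Fourier transform in $(s,t)$, and put
$$
\hat u(r,\sigma,\tau,w):=\int_0^r e^{\sqrt{-1}\,(\rho-r)(\sigma A+\tau B)}\,\hat g(\rho,\sigma,\tau,w)\,\dd\rho .
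$$
The exponential is a unitary matrix. Hence $\hat u$ and all its derivatives in $(r,w)$ decay faster than any power of $|\sigma|+|\tau|$, uniformly in $(r,w)$. The real part of the inverse Fourier transform of $\hat u$ is then a smooth solution.

For uniqueness, let $g=0$. Since $A$ and $B$ are symmetric,
$$
\partial_r|u|^2+\partial_s\langle Au,u\rangle+\partial_t\langle Bu,u\rangle=0 .
$$
Fix $c>\max(\|A\|,\|B\|)$, a small $\varepsilon>0$, and a small $w$. For $0\le r<\varepsilon/c$, let $E(r)$ be the integral of $|u|^2$ over the square $|s|,|t|\le\varepsilon-cr$. By the divergence theorem,
$$
E'(r)=-\oint\bigl(c|u|^2+\langle Cu,u\rangle\bigr)\le0,
$$
where the integral is over the boundary of the square and $C$ is $\pm A$ or $\pm B$, depending on the side. As $E(0)=0$, we get $E\equiv0$. The same argument applies after the substitution $r\mapsto-r$, so $u=0$ near the origin.
\end{proof}

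\section{Proof of the flatness criterion}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Hamiltonian fields of a constant bivector have zero divergence. So if $\calP$ and $\calQ$ are constant in a chart, the coordinate volume form is bi-invariant.

Conversely, suppose that a bi-invariant density exists, and take an adapted chart from Proposition \ref{chart}. In the variables $s:=y_0$, $t:=y_n$ and $r_i:=y_i-y_n$ for $i<n$, we have
$$
\nabla_i=\partial_{r_i}+A_i\,\partial_s-B_i\,\partial_t\qquad\text{for } i<n,
$$
so Lemma \ref{cauchy} applies to each of these operators.

We make $h_1,\dots,h_{n-1}$ vanish one after another. Let $1\le m<n$, and assume that $h_i=0$ for all $i<m$. By Lemma \ref{cauchy}, there is a function $f(y)$ with
$$
\nabla_mf=h_m,\qquad f|_{r_m=0}=0 .
$$
Pass to the adapted chart $(x+f,y)$. By the first part of Lemma \ref{key}, the new functions are $\tilde h_m=0$ and $\tilde h_i=-\nabla_if$ for $i<m$. Each such $\tilde h_i$ vanishes on the hyperplane $r_m=0$, since $f$ vanishes there and $\nabla_i$ involves no derivative in $r_m$. By the second part of Lemma \ref{key},
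$$
\nabla_m\tilde h_i=\nabla_i\tilde h_m=0 .
$$
The uniqueness in Lemma \ref{cauchy} now gives $\tilde h_i=0$. Thus $\tilde h_1=\dots=\tilde h_m=0$.

After $n-1$ steps, we reach an adapted chart with $h_1=\dots=h_{n-1}=0$, and then $h_n=0$ by \eqref{sum}. By \eqref{xx}, the angles commute, and so
$$
\calP+\lambda\calQ=\sum\nolimits_j\Bigl((\lambda-j)\frac{\partial}{\partial y_j}+\frac{\partial}{\partial y_0}\Bigr)\wedge\frac{\partial}{\partial x_j}.
$$
Both tensors have constant coefficients in this chart.
\end{proof}

\begin{remark}
For real analytic or holomorphic structures, the same proof gives a chart of the same class, with the Cauchy--Kovalevskaya theorem in place of Lemma \ref{cauchy}.
\end{remark}

\begin{remark}
The argument also proves the Gelfand--Zakharevich--Turiel criterion on which \cite{Iz} relies. Let $(\calP,\calQ)$ be generic at $z_0$, and let $F_\lambda$ be a Casimir function of $\calP_\lambda$ which is a polynomial of degree $n$ in $\lambda$, with $\dd F_\lambda(z_0)\not\equiv0$. Define $\alpha_\lambda$ using any density. At $z_0$ we have $\dd F_\lambda=\psi(\lambda)\alpha_\lambda$ with $\psi$ entire and bounded, hence a non-zero constant. So the proof of Proposition \ref{chart} works with the closed form $\dd F_\lambda$ in place of $\alpha_\lambda$, and flatness follows as above.
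\end{remark}

\end{document}
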